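\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\SI}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\GSS}{\Gamma\subset\Sigma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\A}{Arf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Dimers on surface graphs and odd subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimasoni and Reshetikhin identified the coefficients in the Pfaffian formula for dimers on a closed oriented
surface as Arf invariants of quadratic forms attached to Kasteleyn orientations. We derive their theorem from a single
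sign computation, after extending the sign of a dimer configuration to all subgraphs with odd degrees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The dimer model is a probability measure on the perfect matchings of a graph with weighted edges.
Kasteleyn showed that its partition function is a Pfaffian when the graph is planar, and he announced that $2^{2g}$ Pfaffians
suffice on a surface of genus $g$ \cite{Kast1,Kast2}. Proofs were given by Galluccio and Loebl \cite{GL} and by Tesler \cite{T}.
Cimasoni and Reshetikhin \cite{CR} then explained the coefficients: a Kasteleyn orientation and a dimer configuration
determine a quadratic form on the mod $2$ homology of the surface, and the coefficient is given by its Arf invariant.

The difficult point is that this quadratic form is well defined. In \cite{CR}, it is settled by building a vector field,
following Kuperberg \cite{Kup}, computing its winding numbers, and applying Johnson's theorem on spin structures \cite{Joh}.
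A separate computation with permutations then relates the form to the signs in the Pfaffian.
Cimasoni \cite{Cim1,Cim2} later found a simpler vector field, and kept this plan.
Loebl and Masbaum \cite{LM} took another route to an Arf invariant formula. They immerse the punctured surface in the plane and
apply Tesler's theorem on drawings with crossings, which can itself be proved by deforming the drawing (see \cite{Nor,Ful}).
Their orientations and forms are described in terms of that drawing.

In this paper we give a proof which uses no vector field, no planar drawing and neither of these two theorems.
Here is the statement to be proved.

\medskip

Let $\G$ be a graph cellularly embedded in a closed connected oriented surface $\SI$ of genus $g$, and let $D_0$ be a dimer
configuration on $\G$. Each Kasteleyn orientation $K$ defines a quadratic form $q^K_{D_0}$ on $H_1(\SI;\Z_2)$, given by the explicit
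formula (\ref{eq:q}) below, and the map
\begin{equation}\label{eq:corr}
\psi_{D_0}\colon[K]\longmapsto q^K_{D_0}
\end{equation}
is an isomorphism of affine $H^1(\SI;\Z_2)$-spaces from the equivalence classes of Kasteleyn orientations to the quadratic forms.
Two dimer configurations give the same map exactly when their sum is a boundary. The Kasteleyn matrix $A^K$ satisfies
\begin{equation}\label{eq:Pf}
\Pf(A^K)=\e^K(D_0)\sum_{\alpha\in H_1(\SI;\Z_2)}(-1)^{q^K_{D_0}(\alpha)}Z_\alpha(D_0),
\end{equation}
where $\e^K(D_0)$ is the sign of $D_0$ in the Pfaffian and $Z_\alpha(D_0)$ is the total weight of the configurations $D$ with
$[D+D_0]=\alpha$. Finally, the partition function is
\begin{equation}\label{eq:Z}
Z=\frac{1}{2^g}\sum_{[K]}\A(q^K_{D_0})\,\e^K(D_0)\Pf(A^K),
\end{equation}
and the sign $\A(q^K_{D_0})\e^K(D_0)$ is independent of $D_0$.

\medskip

Adding the boundary of a face to a dimer configuration rarely produces a dimer configuration, but it always produces an
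{\em odd subgraph\/}, that is, a set of edges with odd degree at every vertex. The sign $\e^K$ extends naturally to odd subgraphs:
list the half-edges once edge by edge and once vertex by vertex, and take the sign of the permutation between the two lists.
We compute how this sign changes when a closed curve is added (Lemma \ref{lemma:key}). For the boundary of a face, the Kasteleyn
condition says precisely that it does not change. We may therefore {\em define\/} the quadratic form by
\[
(-1)^{q^K_{D_0}([x])}=\e^K(D_0)\,\e^K(D_0+x).
\]
The same lemma shows that this function is quadratic and gives its explicit formula. Equation (\ref{eq:Pf}) now holds by
definition, and the coefficient in (\ref{eq:Z}) is a normalized sum of $\e^K$ over odd subgraphs, in which $D_0$ does not appear.

Several ingredients come from elsewhere. The comparison of the two lists is standard in Kontsevich's graph homology; see Conant and
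Vogtmann \cite[\S2.3.1]{CV}. The closest precedent for our argument is the work of Gaiotto and Kapustin \cite[\S3]{GK}. They show that
the Grassmann integral of Gu and Wen \cite{GW}, which is a sign of this kind for {\em even\/} subgraphs of the dual of a triangulation,
is a quadratic refinement of the intersection form. Norine \cite{Nor} brought $T$-joins, of which odd subgraphs are a special case,
into the theory of Pfaffian orientations, through their crossing numbers in the plane. Clifford generators attached to half-edges
appear in Kitaev's honeycomb model \cite{Kit}, and anticommuting variables are used to compare the signs of two dimer configurations in
\cite{TF,Tata}. Our contribution is Lemma \ref{lemma:key} and the proof of the theorem of \cite{CR} that results from it.

\medskip

Section \ref{sec:dimer} fixes the notation. Section \ref{sec:Kast} recalls, with proof, the classification of Kasteleyn orientations.
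Section \ref{sec:form} contains the sign computation and establishes the correspondence (\ref{eq:corr}). Formulae (\ref{eq:Pf}) and
(\ref{eq:Z}) are deduced in Section \ref{sec:Pf}.

\section{The dimer model on a surface graph}\label{sec:dimer}

\subsection{Dimer configurations and odd subgraphs}

Throughout, $\SI$ is a closed connected oriented surface of genus $g$, and $\GSS$ is a {\em surface graph\/}: the $1$-skeleton of a finite
cellular decomposition of $\SI$. Loops and multiple edges are allowed, and the boundary of a face may repeat vertices and edges.
The vertices are numbered $1,\dots,N$.

Chains and cochains have coefficients in $\Z_2$, so that a $1$-chain is a set of edges and addition is symmetric difference.
Every $1$-cycle is a sum of simple closed curves in $\G$. We write $H_1=H_1(\SI;\Z_2)$ and $H^1=H^1(\SI;\Z_2)$. These spaces are dual to each other
and have dimension $2g$, and the intersection form $\alpha\cdot\beta$ on $H_1$ is non-degenerate.

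A set of edges is a {\em dimer configuration\/} if it has degree one at every vertex, and an {\em odd subgraph\/} if it has odd degree at every vertex.
If $J$ is an odd subgraph, then the odd subgraphs are exactly the chains $J+x$ with $x$ a cycle. Two odd subgraphs are
{\em equivalent\/} if their sum is a boundary. Given weights $w(e)$ on the edges, the {\em partition function\/} is
\[
Z=\sum_D w(D),\qquad w(D)=\prod_{e\in D}w(e),
\]
where $D$ runs over the dimer configurations. The weights may be numbers or indeterminates.

\subsection{Half-edges and closed walks}

Each edge consists of two {\em half-edges\/}, and we identify a set of edges with the set of their halves. The orientation of $\SI$, pictured
counterclockwise, allows us to read the half-edges at a vertex in clockwise cyclic order.

Let $C$ be an oriented simple closed curve in $\G$, or the boundary $\partial f$ of a face traversed with $f$ on the left.
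Let $e_1,\dots,e_k$ be its successive edges, with indices modulo $k$. The $i$-th step starts with a half $a_i$ of $e_i$ and ends with the other half $b_i$.
Thus $b_i$ and $a_{i+1}$ lie at the same vertex. Let $L_i$ be the set of half-edges met strictly between them when turning clockwise from $b_i$ to $a_{i+1}$.
These are the half-edges which stick out to the left of $C$ at this vertex. For a set of edges $x$, put
\[
\ell_x(C)=\sum_{i=1}^k|x\cap L_i|.
\]
Its parity is additive in $x$.

If $C$ is the boundary of a face, then $a_{i+1}$ is the clockwise successor of $b_i$, and all the $L_i$ are empty.
Such a walk never traverses an edge twice in the same direction. The equality $a_{i+1}=b_i$ occurs only for the boundary of a face, at a vertex of degree one.
For both kinds of walks, we see that
\begin{equation}\label{eq:walk}
\text{$a_1,\dots,a_k$ are distinct, and no $L_i$ contains any $a_j$ or $b_j$.}
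\end{equation}

If $C$ is a simple closed curve, push it slightly to its left. The new curve meets $\G$ transversally, once on each half-edge of each $L_i$ and
nowhere else. Hence
\begin{equation}\label{eq:int}
\ell_x(C)\equiv x\cdot C\pmod 2\qquad\text{for every cycle $x$.}
\end{equation}

\section{Kasteleyn orientations on surface graphs}\label{sec:Kast}

Given an orientation $K$ of the edges of $\G$, let $n^K(C)$ be the number of steps of the walk $C$ which go against $K$.
One calls $K$ a {\em Kasteleyn orientation\/} if $n^K(\partial f)$ is odd for every face $f$. For a $1$-cochain $\phi$, let $K+\phi$ be obtained from $K$ by
reversing the edges $e$ with $\phi(e)=1$. Adding the coboundary of a vertex reverses the edges at that vertex (twice, for a loop).
Two orientations are {\em equivalent\/} if they are related by such moves, that is, if they differ by a coboundary.
We denote by $\K$ the set of equivalence classes of Kasteleyn orientations.

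The following result and its proof are standard \cite{Kup,CR}.

\begin{prop}\label{prop:Kast}
Kasteleyn orientations exist if and only if $N$ is even. In that case, $\K$ is an affine $H^1$-space: the action $[K]\mapsto[K+\phi]$ of $H^1$
is free and transitive.
\end{prop}

\begin{proof}
Let $E$ and $F$ be the numbers of edges and faces, and let $K$ be any orientation. The face boundaries traverse each edge once in each direction, so
\[
\sum_f\big(n^K(\partial f)+1\big)=E+F\equiv N\pmod 2,
\]
the Euler characteristic being even. The number of faces violating the Kasteleyn condition thus has the parity of $N$.
Two such faces can be corrected, without affecting the others, by reversing the edges crossed by a path joining them in the dual graph.
This proves the first assertion. Since $n^{K+\phi}(\partial f)\equiv n^K(\partial f)+\phi(\partial f)$, the Kasteleyn orientations are obtained from any one of them
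by adding the cocycles. This proves the second.
\end{proof}

From now on, $N=2n$ is even.

\section{Kasteleyn orientations as quadratic forms}\label{sec:form}

\subsection{The sign of an odd subgraph}

To keep track of signs of permutations, we regard the half-edges as the generators of a real Clifford algebra:
\[
h^2=1,\qquad hh'=-h'h\quad\text{for $h\neq h'$.}
\]
A product of distinct generators is non-zero, and reordering its factors multiplies it by the sign of the permutation.

Let $K$ be any orientation, and suppose that it directs the edge $e$ from its half $e^-$ to its half $e^+$. For a set of edges $x$, put
\[
P^K(x)=\prod_{e\in x}e^-e^+.
\]
The factors $e^-e^+$ commute, so their order is irrelevant. Next, call a set $S$ of half-edges {\em odd\/} if it has an odd number of elements at
each vertex. For such a set, put
\[
W(S)=W_1(S)\cdots W_N(S),
\]
where $W_v(S)$ is the product, in clockwise order, of the elements of $S$ at the vertex $v$. The starting point of this product is irrelevant,
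because a cyclic permutation of an odd number of objects is even.

If $J$ is an odd subgraph, then $P^K(J)$ and $W(J)$ are products of the same generators. We define the {\em sign\/} $\e^K(J)=\pm1$ by
\[
P^K(J)=\e^K(J)\,W(J).
\]
For a dimer configuration $D$ whose edges are directed by $K$ from $i_1$ to $j_1$, \dots, from $i_n$ to $j_n$, this is the usual sign:
\begin{equation}\label{eq:dimersign}
\e^K(D)=\sgn(i_1,j_1,\dots,i_n,j_n).
\end{equation}
Reversing an edge changes the sign of $e^-e^+$, so
\begin{equation}\label{eq:phi}
\e^{K+\phi}(J)=(-1)^{\phi(J)}\e^K(J).
\end{equation}

\subsection{The quadratic form of a Kasteleyn orientation}

A {\em quadratic form\/} on $H_1$ is a function $q\colon H_1\to\Z_2$ with $q(\alpha+\beta)=q(\alpha)+q(\beta)+\alpha\cdot\beta$.
Given one such form, the others are obtained by adding the linear forms. The set $\Q$ of quadratic forms is therefore an affine $H^1$-space.

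\begin{thm}\label{thm:form}
Let $K$ be a Kasteleyn orientation and let $J$ be an odd subgraph, for instance a dimer configuration. There is a quadratic form $q^K_J$ on $H_1$ such that
\begin{equation}\label{eq:def}
\e^K(J+x)=(-1)^{q^K_J([x])}\,\e^K(J)
\end{equation}
for every cycle $x$. If $\alpha$ is represented by oriented simple closed curves $C_1,\dots,C_m$ in $\G$, then
\begin{equation}\label{eq:q}
q^K_J(\alpha)=\sum_{j=1}^m\big(n^K(C_j)+\ell_J(C_j)+1\big)+\sum_{i<j}C_i\cdot C_j\pmod 2.
\end{equation}
\end{thm}

When $J$ is a dimer configuration, (\ref{eq:q}) is the formula which defines $q^K_J$ in \cite{CR}.
The theorem is proved in the next subsection. We first deduce the correspondence (\ref{eq:corr}).

\begin{cor}\label{cor:corr}
For every dimer configuration $D$, the map $\psi_D\colon\K\to\Q$, $[K]\mapsto q^K_D$, is an isomorphism of affine $H^1$-spaces.
If $D'$ is another dimer configuration, then
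\[
q^K_{D'}(\alpha)=q^K_D(\alpha)+\alpha\cdot[D+D'].
\]
In particular, $\psi_D=\psi_{D'}$ if and only if $D$ and $D'$ are equivalent.
\end{cor}

\begin{proof}
By (\ref{eq:phi}) and (\ref{eq:def}), we have $q^{K+\phi}_D=q^K_D+[\phi]$ for every cocycle $\phi$. So $\psi_D$ is well defined and equivariant, and an
equivariant map of affine spaces is bijective. With $\Delta=[D+D']$, equation (\ref{eq:def}) gives
$q^K_{D'}(\alpha)=q^K_D(\alpha+\Delta)+q^K_D(\Delta)=q^K_D(\alpha)+\alpha\cdot\Delta$. The last assertion follows from the non-degeneracy of the intersection form.
\end{proof}

Johnson \cite{Joh} constructed a canonical isomorphism of affine $H^1$-spaces between the spin structures on $\SI$ and $\Q$. One may therefore read
``spin structure'' for ``quadratic form'' in Corollary \ref{cor:corr}, as in \cite{CR}. Our proofs do not use this translation.

\subsection{Proof of Theorem \ref{thm:form}}

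\begin{lemma}\label{lemma:key}
Let $K$ be any orientation, $J$ an odd subgraph, and $C$ an oriented simple closed curve in $\G$ or the boundary of a face. Then
\[
\e^K(J+C)=(-1)^{n^K(C)+\ell_J(C)+1}\,\e^K(J).
\]
\end{lemma}

\begin{proof}
We multiply both sides of $P^K(J)=\e^K(J)W(J)$ by $a_k\cdots a_1$ on the left and by $b_1\cdots b_k$ on the right. The first product is computed edge by edge,
and the second vertex by vertex.

{\em Edges.} Write $e_i^-e_i^+=\eta_i\,a_ib_i$, so that $\eta_i=-1$ when the $i$-th step goes against $K$, and $\eta_i=1$ otherwise.
Then $a_ib_i=\eta_i\,e_i^-e_i^+$ and $a_i(e_i^-e_i^+)b_i=\eta_i$, while the factors $e^-e^+$ with $e\ne e_i$ commute with $a_i$ and $b_i$.
Hence $a_iP^K(x)b_i=\eta_iP^K(x+e_i)$ for every set of edges $x$. Applying this for $i=1,\dots,k$ in turn gives
\begin{equation}\label{eq:edges}
a_k\cdots a_1\,P^K(J)\,b_1\cdots b_k=(-1)^{n^K(C)}P^K(J+C).
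\end{equation}

{\em Vertices.} Let $S$ be an odd set of half-edges, and let $v$ be the vertex of $a=a_{i+1}$ and $b=b_i$. The set $S+a+b$ is again odd, and we claim that
\begin{equation}\label{eq:corner}
a\,W(S)\,b=-(-1)^{|S\cap L_i|}\,W(S+a+b).
\end{equation}
Each of the $N-1$ factors $W_u(S)$ with $u\ne v$ anticommutes with $a$ and with $b$. Bringing $a$ and $b$ next to $W_v(S)$ thus costs the sign $(-1)^{N-1}=-1$.
If $a\neq b$, read $W_v(S)$ clockwise starting from $a$. It takes the form $a^sR\,b^tL$, where $s,t\in\{0,1\}$, the product $L$ consists of the elements of $S\cap L_i$,
and $R$ consists of the remaining elements. Therefore
\[
a\,W_v(S)\,b=(-1)^{|S\cap L_i|}\,a^{s+1}R\,b^{t+1}L=(-1)^{|S\cap L_i|}\,W_v(S+a+b).
\]
If $a=b$, then $v$ has degree one, and the equality between the outer terms reads $a^3=a$. This proves (\ref{eq:corner}).

Apply (\ref{eq:corner}) for $i=1,\dots,k$ in turn, starting from $S=J$. By (\ref{eq:walk}), the sets $S\cap L_i$ never change, and we get
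\[
a_{k+1}a_k\cdots a_2\,W(J)\,b_1\cdots b_k=(-1)^{k+\ell_J(C)}\,W(J+C).
\]
Since $a_{k+1}=a_1$ and $a_1,\dots,a_k$ are distinct, we have $a_{k+1}a_k\cdots a_2=(-1)^{k-1}a_k\cdots a_1$. Thus
\begin{equation}\label{eq:vertices}
a_k\cdots a_1\,W(J)\,b_1\cdots b_k=(-1)^{\ell_J(C)+1}\,W(J+C).
\end{equation}
The lemma follows by comparing (\ref{eq:edges}) and (\ref{eq:vertices}).
\end{proof}

\begin{proof}[Proof of the theorem]
For a face $f$, the number $n^K(\partial f)$ is odd and $\ell_J(\partial f)=0$. By the lemma, adding $\partial f$ to any odd subgraph preserves its sign.
So {\em equivalent odd subgraphs have the same sign\/}, and (\ref{eq:def}) defines a function $q^K_J$ on $H_1$.

Now add the curves $C_1,\dots,C_m$ to $J$ one at a time. By the lemma and (\ref{eq:int}), adding $C_j$ multiplies the sign by $-1$ to the power
\[
n^K(C_j)+\ell_{J+C_1+\dots+C_{j-1}}(C_j)+1\equiv n^K(C_j)+\ell_J(C_j)+1+\sum_{i<j}C_i\cdot C_j.
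\]
Summing over $j$ gives (\ref{eq:q}). Applied to a list of curves representing $\alpha$ followed by a list representing $\beta$, this formula gives
$q^K_J(\alpha+\beta)=q^K_J(\alpha)+q^K_J(\beta)+\alpha\cdot\beta$.
\end{proof}

\section{Pfaffian formulae}\label{sec:Pf}

\subsection{The Pfaffian of a Kasteleyn matrix}

The {\em Kasteleyn matrix\/} $A^K$ is the skew-symmetric $N\times N$ matrix to which an edge $e$ directed from $i$ to $j$ contributes $w(e)$ in position $(i,j)$ and
$-w(e)$ in position $(j,i)$. The Pfaffian of a skew-symmetric matrix $(m_{ij})$ is the sum of the terms
$\sgn(i_1,j_1,\dots,i_n,j_n)\,m_{i_1j_1}\cdots m_{i_nj_n}$ over the partitions of $\{1,\dots,N\}$ into pairs, each pair being written in either order.
Expanding the entries of $A^K$ as sums over edges and using (\ref{eq:dimersign}), we obtain
\begin{equation}\label{eq:expand}
\Pf(A^K)=\sum_D\e^K(D)\,w(D).
\end{equation}

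\begin{thm}\label{thm:Pf}
For every Kasteleyn orientation $K$ and every dimer configuration $D_0$,
\[
\Pf(A^K)=\e^K(D_0)\sum_{\alpha\in H_1}(-1)^{q^K_{D_0}(\alpha)}Z_\alpha(D_0),\qquad\text{where}\quad Z_\alpha(D_0)=\sum_{[D+D_0]=\alpha}w(D).
\]
\end{thm}

\begin{proof}
Substitute (\ref{eq:def}), with $J=D_0$ and $x=D+D_0$, into (\ref{eq:expand}).
\end{proof}

\subsection{The partition function}

The {\em Arf invariant\/} of $q\in\Q$ is
\[
\A(q)=\frac1{2^g}\sum_{\alpha\in H_1}(-1)^{q(\alpha)}.
\]
It equals $\pm1$. Indeed, $q(\alpha)+q(\alpha+\gamma)=q(\gamma)+\alpha\cdot\gamma$, so the square of the sum is
$\sum_\gamma(-1)^{q(\gamma)}\sum_\alpha(-1)^{\alpha\cdot\gamma}=2^{2g}$.

\begin{thm}\label{thm:Z}
For every dimer configuration $D_0$ on $\GSS$,
\[
Z=\frac{1}{2^g}\sum_{[K]\in\K}\A(q^K_{D_0})\,\e^K(D_0)\Pf(A^K).
\]
Each summand depends only on the class of $K$, and the sign $\A(q^K_{D_0})\e^K(D_0)$ is independent of $D_0$.
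\end{thm}

\begin{proof}
By (\ref{eq:def}), every dimer configuration $D$ satisfies
\begin{equation}\label{eq:sigma}
\A(q^K_D)\,\e^K(D)=\frac1{2^g}\sum_{[J]}\e^K(J),
\end{equation}
where $[J]$ runs over the $2^{2g}$ equivalence classes of odd subgraphs. The right-hand side does not involve $D$, which proves the last assertion.
We may thus replace $D_0$ by $D$ in the term of (\ref{eq:expand}) indexed by $D$, and we find
\[
\A(q^K_{D_0})\,\e^K(D_0)\Pf(A^K)=\sum_D\A(q^K_D)\,w(D).
\]
By Corollary \ref{cor:corr}, this depends only on $[K]$. For fixed $D$ and a fixed $q\in\Q$, the same corollary shows that $q^K_D$ runs once through the forms
$q+\phi$, $\phi\in H^1$, as $[K]$ runs through $\K$. Hence
\[
\sum_{[K]\in\K}\A(q^K_D)=\frac1{2^g}\sum_{\alpha\in H_1}(-1)^{q(\alpha)}\sum_{\phi\in H^1}(-1)^{\phi(\alpha)}=2^g,
\]
since the inner sum is $2^{2g}$ for $\alpha=0$ and vanishes otherwise. Multiplying by $w(D)$ and summing over $D$ completes the proof.
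\end{proof}

\begin{example}
Join two vertices by three edges of weights $w_1,w_2,w_3$, in the same clockwise order at both ends. This is a surface graph on the torus with one hexagonal face.
The four classes of odd subgraphs consist of the three dimer configurations and of $\G$ itself. If $K$ directs all edges from $1$ to $2$, their signs are $+,+,+,-$.
The other three classes of Kasteleyn orientations are obtained by reversing one edge, which moves the minus sign from $\G$ to that edge.
So the coefficient (\ref{eq:sigma}) equals $1$ for these four orientations, and Theorem \ref{thm:Z} reads
\[
Z=\tfrac12\big((w_1+w_2+w_3)+(-w_1+w_2+w_3)+(w_1-w_2+w_3)+(w_1+w_2-w_3)\big).
\]
\end{example}

\end{document}
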